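\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}

\begin{document}
\title[Entropic K-systems]{Entropic K-systems are asymptotically abelian and have countable Lebesgue spectrum}
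\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be an automorphism of a von Neumann algebra $M$ which preserves a faithful normal state $\vp$. We prove that if $(M,\vp,\alpha)$ is an entropic K-system in the sense of Narnhofer and Thirring, then it has countable Lebesgue spectrum and it is strongly asymptotically abelian, that is,
\[\lim_{n\to\infty}\vp\bigl([x,\alpha^n(y)]^*[x,\alpha^n(y)]\bigr)=0\quad\text{for all }x,y\in M.\]
There is no restriction on the type of $M$. We also show that positive Connes--Narnhofer--Thirring entropy always forces an absolutely continuous spectral component of infinite multiplicity.
\end{abstract}

\maketitle

\section{Introduction}
In this paper a \emph{$C^*$-system} is a triple $(A,\vp,\alpha)$, where $A$ is a unital $C^*$-algebra, $\vp$ is a state and $\alpha$ is an automorphism with $\vp\circ\alpha=\vp$. We write $\cH$ for the GNS space of $\vp$, always assumed separable, $\Omega$ for its cyclic vector, and $U$ for the unitary operator $x\Omega\mapsto\alpha(x)\Omega$. When the algebra is a von Neumann algebra $M$ and $\vp$ is faithful and normal, we speak of a \emph{$W^*$-system}.

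A system is \emph{mixing} if $\vp(x\alpha^n(y))\to\vp(x)\vp(y)$ for all $x,y$, and it is \emph{strongly asymptotically abelian} if
\[\lim_{n\to\infty}\|[x,\alpha^n(y)]\Omega\|=0\quad\text{for all }x,y.\]
It has \emph{countable Lebesgue spectrum} if the restriction of $U$ to $\Omega^\perp$ is a bilateral shift of countably infinite multiplicity.

The entropy theory of Connes and St{\o}rmer \cite{CS75} and of Connes, Narnhofer and Thirring \cite{CNT87} attaches to a finite-dimensional unital $*$-subalgebra $N$ a static entropy $H_\vp(N)$ and a dynamical entropy $h_\vp(\alpha,N)\le H_\vp(N)$; the definitions are recalled in Section 2.1. Following Narnhofer and Thirring \cite{NT89}, a $W^*$-system is called an \emph{entropic K-system} if
\begin{equation}\label{eq:K}
\lim_{n\to\infty}h_\vp(\alpha^n,N)=H_\vp(N)\quad\text{for every such }N.
\end{equation}
In words, entropy is almost additive along sparse arithmetic progressions.

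For commutative $M$, the entropic K-systems are the Kolmogorov automorphisms. These have countable Lebesgue spectrum, and every measure-preserving automorphism of positive entropy has a countable Lebesgue component; see \cite{RS61,R67}. A basic problem of the noncommutative theory is to find out what entropy says about the clustering and the spectrum of a system. There are two obstacles. The classical proofs use the $\sigma$-algebra of the past, for which \eqref{eq:K} supplies no substitute. Moreover, entropy is a supremum over decompositions of $\vp$, and for a non-tracial state the optimal decompositions are in general not explicit.

We recall what was known. Narnhofer and Thirring \cite{NT89} showed that an entropic K-system has no quasi-periodic subsystem. Benatti and Narnhofer proved strong asymptotic abelianness in type $\mathrm{II}_1$ in \cite{BN91}, and treated certain factors of type $\mathrm{III}$ in \cite{BN97}. Golodets and Neshveyev \cite{GN98} studied the opposite direction, from asymptotic abelianness to clustering of entropy, and found many entropic K-systems of type $\mathrm{III}$. On the spectral side, Sauvageot and Thouvenot \cite{ST92} proved that singular spectrum implies zero entropy. To our knowledge it has remained open whether every entropic K-system is strongly asymptotically abelian, and whether every one has countable Lebesgue spectrum.

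Our main result answers both questions.

\begin{thm}\label{thm:main}
Every entropic K-system $(M,\vp,\alpha)$ with $M\ne\bbC$ is strongly asymptotically abelian and has countable Lebesgue spectrum.
\end{thm}

The spectral statement appears to be new even when $\vp$ is a trace. We use \eqref{eq:K} only for abelian $N$, so the theorem also covers the more demanding definition in terms of completely positive maps. The proof gives two further results: an entropic characterization of mixing, strongly asymptotically abelian systems, and the fact that every $C^*$-system of finite spectral multiplicity has zero entropy. Section 2 collects the tools, Section 3 contains the proofs, and Section 4 gives examples showing the limits of the results.

\section{Preliminaries}
This section fixes the notation and records a few auxiliary facts. General references are \cite{NS06} for entropy and \cite{T} for von Neumann algebras. Logarithms are natural, and inner products are linear in the second variable.

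\subsection{Decompositions and entropy}
Let $(A,\vp,\alpha)$ be a $C^*$-system. A \emph{decomposition} of $\vp$ is a finite family $(\vp_i)$ of positive functionals with sum $\vp$. We regard the index as a random variable $I$ with $\bbP(I=i)=p_i=\vp_i(1)$, and we also use the letter $I$ for the decomposition. Indices with $p_i=0$ are ignored, and $\hat\vp_i=\vp_i/p_i$.

A \emph{channel} is a unital completely positive map $\gamma\colon B\to A$ on a finite-dimensional $C^*$-algebra $B$. A finite-dimensional subalgebra is identified with its inclusion map. Writing $S$ for von Neumann entropy, put
\[\chi(\gamma;I)=S(\vp\circ\gamma)-\sum_ip_iS(\hat\vp_i\circ\gamma).\]
This is nonnegative, and it vanishes only when all the states $\hat\vp_i\circ\gamma$ coincide. If $N$ is abelian with minimal projections $e_j$, let $Q$ be a random variable with $\bbP(I=i,Q=j)=\vp_i(e_j)$. In terms of Shannon entropy,
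\begin{equation}\label{eq:abelian}
\chi(N;I)=H(Q)-H(Q|I)=H(I)-H(I|Q).
\end{equation}

Suppose that a decomposition is indexed by $k$-tuples, $I=(I_1,\dotsc,I_k)$. Summing over the other indices gives a decomposition $I_l$ for each $l$. Let
\[D(I)=\sum_{l=1}^kH(I_l)-H(I)\ge0,\]
which is the relative entropy of the law of $I$ with respect to the product of its marginals. The entropy of $k$ channels, as defined in \cite{CNT87}, is
\begin{equation}\label{eq:CNT}
H_\vp(\gamma_1,\dotsc,\gamma_k)=\sup_I\Bigl(\sum_{l=1}^k\chi(\gamma_l;I_l)-D(I)\Bigr).
\end{equation}
In particular, $H_\vp(\gamma)=\sup_I\chi(\gamma;I)$. It is immediate from \eqref{eq:CNT} that this quantity is subadditive, is unchanged when $\alpha$ is applied to all the channels, and does not decrease when channels are added. Set
\[h_\vp(\alpha,\gamma)=\lim_{k\to\infty}\frac1kH_\vp(\gamma,\alpha\gamma,\dotsc,\alpha^{k-1}\gamma),\qquad h_\vp(\alpha)=\sup_\gamma h_\vp(\alpha,\gamma).\]
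For all $n,k\ge1$ we then have
\begin{equation}\label{eq:basic}
h_\vp(\alpha^n,\gamma)\le\frac1kH_\vp(\gamma,\alpha^n\gamma,\dotsc,\alpha^{(k-1)n}\gamma)\le H_\vp(\gamma)
\end{equation}
and
\begin{equation}\label{eq:power}
h_\vp(\alpha^n,\gamma)\le n\,h_\vp(\alpha,\gamma).
\end{equation}

We shall need Marton's transportation inequality \cite{M86,M96}.

\begin{thm}\label{thm:Marton}
Let $I=(I_1,\dotsc,I_k)$ take finitely many values. On an enlarged probability space there are independent random variables $I_1',\dotsc,I_k'$ such that $I_l'$ has the law of $I_l$ and
\[\frac1k\sum_{l=1}^k\bbP(I_l\ne I_l')\le\Bigl(\frac{D(I)}k\Bigr)^{1/2}.\]
\end{thm}

\subsection{\texorpdfstring{$W^*$}{W*}-systems}
Let $(M,\vp,\alpha)$ be a $W^*$-system, with $M$ acting on $\cH$. The vector $\Omega$ is cyclic and separating for $M$ and for the commutant $M'$. The decompositions of $\vp$ are exactly the families
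\begin{equation}\label{eq:POVM}
\vp_i(x)=\langle\Omega,xE_i\Omega\rangle,\qquad 0\le E_i\in M',\quad\sum_iE_i=1.
\end{equation}
For $x,z\in M$, $y\in M'$ and $n\in\bbZ$ we have
\begin{equation}\label{eq:right}
\|z\alpha^n(x)\Omega\|\le\|y\|\,\|z\Omega\|+\|z\|\,\|(x-y)\Omega\|,
\end{equation}
because $z$ commutes with $U^nyU^{-n}$.

Consider the real vector spaces
\[\cR=\{m\in M\colon m\Omega=y\Omega\text{ for some self-adjoint }y\in M'\},\qquad\cR_0=\cR\cap\ker\vp.\]
Since $\vp$ is real on $\cR$, we have $\cR=\cR_0+\mathbb{R}1$. If $\vp$ is a trace, $\cR$ is the self-adjoint part of $M$. In general its elements need not be normal.

\begin{lem}\label{lem:dense}
Every element of $M$ is the strong limit of a bounded sequence in $\cR+i\cR$. In particular, $\cR_0\Omega$ spans a dense subspace of $\Omega^\perp$.
\end{lem}
\begin{proof}
Let $J$ and $\sigma$ be the modular conjugation and the modular group of $\vp$. If $x\in M$ is entire analytic for $\sigma$, then $x'=J\sigma_{-i/2}(x^*)J\in M'$ satisfies $x'\Omega=x\Omega$ and $(x')^*\Omega=\sigma_{-i}(x^*)\Omega$. So the real and imaginary parts of $x'$ map $\Omega$ into $M\Omega$, and $x\in\cR+i\cR$. Gaussian smoothing along $\sigma$ gives bounded analytic approximations to every element of $M$.
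\end{proof}

The system is \emph{ergodic} if only the scalars are fixed by $\alpha$. The next lemma is standard.

\begin{lem}\label{lem:type}
If the system is ergodic, then $M$ is properly infinite or $\vp$ is a trace. If moreover $M$ has a minimal projection, then $M$ is finite-dimensional.
\end{lem}
\begin{proof}
The largest finite central projection is fixed by $\alpha$, so $M$ is properly infinite or finite. In the second case, composing $\vp$ with the centre-valued trace gives an invariant faithful normal trace $\tau$. The spectral projections of $d\vp/d\tau$ are fixed by $\alpha$, whence $\vp=\tau$.

If there is a minimal projection, the atomic part of $M$ is nonzero and invariant, so it is all of $M$. The trace $\Tr$ which gives weight one to each minimal projection is invariant. Hence the density of $\vp$ with respect to $\Tr$ is a scalar, and $\Tr(1)<\infty$.
\end{proof}

\subsection{Spectral multiplicity}
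The circle $\bbT$ carries normalized Lebesgue measure. For a unitary operator $U$ on a separable Hilbert space, let $E(U)\subset\bbT$ be the set, defined up to a null set, on which the absolutely continuous part of $U$ has infinite multiplicity. Thus $U$ contains a bilateral shift of infinite multiplicity if and only if $E(U)$ has full measure.

\begin{lem}\label{lem:singular}
Let $W$ be unitary, and let $\xi$ be a vector of norm at most $1$ with singular spectral measure. For every $\eps>0$ and all large $k$, the closed span of $\{W^l\xi\colon l\in\bbZ\}$ has a subspace $L$ with $\dim L\le\eps k$ and $\dist(W^l\xi,L)\le\eps$ for $0\le l<k$.
\end{lem}
\begin{proof}
Choose a finite union of arcs, of total arc length at most $\eps^2/4$, outside which the spectral measure has mass at most $\eps^2/4$. For large $k$ it can be cut into at most $\eps k$ arcs $F_j$ of length at most $\eps/(2k)$. Let $L$ be the span of the vectors $1_{F_j}(W)\xi$. For $0\le l<k$, the function $z^l$ oscillates by at most $\eps/2$ on each $F_j$, and the estimate follows.
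\end{proof}

Let $X=\{-1,1\}^{\bbZ}$, with the fair product measure $\mu$ and coordinate functions $r_n$. Let $T$ be the shift, acting on functions by $Tr_n=r_{n+1}$. The products $r_F=\prod_{n\in F}r_n$, for finite nonempty $F\subset\bbZ$, form an orthonormal basis of the space $L^2_0(\mu)$ of mean-zero functions, and $T$ permutes them without finite orbits. Hence $w(T)$ is defined on $L^2_0(\mu)$ for $w\in L^\infty(\bbT)$, and $\|w(T)r_F\|=\|w\|_2$.

\begin{lem}\label{lem:Walsh}
Let $V\colon\cH\to L^2(\mu)$ be a bounded operator with $VU=TV$, and let $w\in L^\infty(\bbT)$ vanish almost everywhere on $E(U)$. Then $\|V^*w(T)r_F\|\to0$ as $\diam F\to\infty$.
\end{lem}
\begin{proof}
Let $\mathcal{O}$ be the set of translation classes $[F]$ of finite nonempty sets. Identify $L^2_0(\mu)$ with $L^2(\bbT;\ell^2(\mathcal{O}))$ by sending $r_F$ to $z^{\min F}\delta_{[F]}$, so that $T$ becomes multiplication by $z$. Project $V\cH$ to $L^2_0(\mu)$, and let $P$ be the orthogonal projection onto the closure of the image. Then $P$ commutes with $T$, so it is given by a measurable field of projections $P_z$. By polar decomposition, $T$ restricted to the range of $P$ is equivalent to a subrepresentation of $U$. Therefore $P_z$ has finite rank for almost every $z\notin E(U)$. By dominated convergence,
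\[\|Pw(T)r_F\|^2=\int_{\bbT}|w(z)|^2\,\|P_z\delta_{[F]}\|^2\,dz\longrightarrow0\]
as $\diam F\to\infty$. Finally, $V^*=V^*P$ on $L^2_0(\mu)$.
\end{proof}

\section{Proof of the main result}
Most of Theorem~\ref{thm:main} will follow from two results with weaker hypotheses.

\begin{thm}\label{thm:abelian}
For a $W^*$-system $(M,\vp,\alpha)$ the following are equivalent:
\begin{enumerate}
\item $H_\vp(N,\alpha^nN)\to2H_\vp(N)$ for every finite-dimensional abelian subalgebra $N$;
\item $H_\vp(\gamma,\alpha^n\gamma)\to2H_\vp(\gamma)$ for every channel $\gamma$;
\item the system is mixing and strongly asymptotically abelian.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:spectrum}
Let $(A,\vp,\alpha)$ be a $C^*$-system with $h_\vp(\alpha)>0$. Then $E(U)$ has positive measure. If the system is strongly asymptotically abelian, then $E(U)$ has full measure.
\end{thm}

The plan is as follows. For $m\in\cR_0$ we construct a subalgebra $N$ such that every nearly optimal decomposition for $N$ almost determines the value of $m$. Almost additivity of entropy then allows us to replace the translates of $m$ along a sparse progression by almost independent classical random variables. This gives asymptotic commutation, and it excludes singular spectrum. Infinite multiplicity comes from a separate argument, which couples the system to a Bernoulli shift.

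\medskip

For $m\in M$ and a decomposition $I$, put $t_i=\operatorname{Re}\hat\vp_i(m)$ and
\begin{equation}\label{eq:var}
\var(m;I)=\sum_i\vp_i\bigl((m-t_i)^*(m-t_i)\bigr)=\vp(m^*m)-\sum_ip_it_i^2.
\end{equation}
Replacing the $t_i$ by other real numbers can only increase the first sum. We claim that
\begin{equation}\label{eq:inf}
\inf_I\var(m;I)=0\quad\text{for every }m\in\cR.
\end{equation}
Indeed, let $m\Omega=y\Omega$ with $y\in M'$ self-adjoint. In \eqref{eq:POVM}, take for $E_i$ the spectral projections of $y$ corresponding to intervals of length $\eta$, and choose a point $s_i$ in each interval. Then
\[\var(m;I)\le\sum_i\|E_i(m-s_i)\Omega\|^2=\sum_i\|E_i(y-s_i)\Omega\|^2\le\eta^2.\]

The next lemma is the step that removes the restriction to traces. Its second case adapts the argument by which the quantum Fisher information is attained, see \cite{BC94}: for a very weak test, entropy is quadratic to leading order, and the quadratic problem is solved by \eqref{eq:inf}.

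\begin{lem}\label{lem:test}
Let $(M,\vp,\alpha)$ be an ergodic $W^*$-system, let $m\in\cR_0$ with $\|m\|\le1$, and let $\delta>0$. There are a finite-dimensional abelian subalgebra $N$ and a constant $C\ge1$ such that every decomposition $I$ satisfies
\[\var(m;I)\le\delta+C\bigl(H_\vp(N)-\chi(N;I)\bigr).\]
\end{lem}
\begin{proof}
By Lemma~\ref{lem:type} there are two cases.

\emph{Case 1: $\vp$ is a trace.} Then $m$ is self-adjoint. Choose a finite partition of unity into projections $e_j$, and numbers $s_j\in[-1,1]$, with $\|m-\sum_js_je_j\|^2\le\delta/2$. Let $N$ be the span of the $e_j$, and let $Q$ be as in \eqref{eq:abelian}. The decomposition $\vp=\sum_j\vp(e_j\,\cdot\,)$ shows that $H_\vp(N)=H(Q)$, so $H_\vp(N)-\chi(N;I)=H(Q|I)$ for every $I$.

Let $j(i)$ be a most likely value of $Q$ given $I=i$. A distribution with largest weight $p$ has entropy at least $-\log p\ge1-p$, so $\bbP(Q\ne j(I))\le H(Q|I)$. Hence
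\[\var(m;I)\le\sum_i\vp_i\bigl((m-s_{j(i)})^2\bigr)\le\delta+8\,\bbP(Q\ne j(I))\le\delta+8H(Q|I).\]

\emph{Case 2: $M$ is properly infinite.} Let $H_2$ be the binary entropy function. For $0\le x\le1$ in $M$ write
\[\chi(x;I)=H_2(\vp(x))-\sum_ip_iH_2(\hat\vp_i(x)).\]
Choose $\eps\in(0,1)$ with $5\eps^2\le\delta$, and put $a=\frac12+\frac\eps4(m+m^*)$. Then $0\le a\le1$, $\vp(a)=\frac12$ and $\hat\vp_i(a)=\frac12(1+\eps t_i)$. For $|t|\le1$,
\[\frac{t^2}2\le\log2-H_2\Bigl(\frac{1+t}2\Bigr)=\sum_{j\ge1}\frac{t^{2j}}{2j(2j-1)}\le\frac{t^2}2+\frac{t^4}2.\]
So \eqref{eq:var} gives
\[0\le\chi(a;I)-\frac{\eps^2}2\bigl(\vp(m^*m)-\var(m;I)\bigr)\le\frac{\eps^4}2.\]
By \eqref{eq:inf}, the supremum of $\chi(a;\cdot)$ is at least $\eps^2\vp(m^*m)/2$. It follows that
\begin{equation}\label{eq:weak}
\frac{\eps^2}2\var(m;I)\le\sup_{I'}\chi(a;I')-\chi(a;I)+\frac{\eps^4}2.
\end{equation}

It remains to replace $a$ by a projection. Write $1=\sum_{j\ge1}f_j$ with projections $f_j$ equivalent to $1$, and let $q_n=\sum_{j\ge n}f_j$. Take a partial isometry $w$ with initial projection $q_n$ and final projection $q_{n+1}$. Then $v=1-q_n+w$ is an isometry with range projection $1-f_n$, and $\|(1-v)\Omega\|\le2\vp(q_n)^{1/2}$. Take also an isometry $v'$ with range projection $f_n$. The operator
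\[u=va^{1/2}+v'(1-a)^{1/2}\]
is an isometry, so $e=uu^*$ is a projection, and $v^*ev=a$. Since $e-a=(1-v)^*e+v^*e(1-v)$, the Cauchy--Schwarz inequality gives
\[\sum_ip_i|\hat\vp_i(e)-\hat\vp_i(a)|\le2\|(1-v)\Omega\|\le4\vp(q_n)^{1/2}\]
for every decomposition. The right side tends to $0$ and $H_2$ is uniformly continuous. Thus, for large $n$, we have $|\chi(e;I)-\chi(a;I)|\le\eps^4$ for all $I$. Let $N$ be the span of $e$ and $1-e$, so that $\chi(N;I)=\chi(e;I)$. Now \eqref{eq:weak} yields
\[\var(m;I)\le5\eps^2+\frac2{\eps^2}\bigl(H_\vp(N)-\chi(N;I)\bigr).\qedhere\]
\end{proof}

Given a decomposition $I$, let $\cK_I$ be the direct sum of the GNS spaces of the $\vp_i$, and let $\Xi$ be the sum of their cyclic vectors. The algebra $M$ acts on $\cK_I$. So do the functions of $I$, by scalars on each summand, and the two actions commute. The maps $x\Omega\mapsto x\Xi$ and $f\mapsto f\Xi$ are isometries into $\cK_I$, defined on $\cH$ and on the $L^2$ space of $I$ respectively.

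\begin{lem}\label{lem:classical}
Let $m,\delta,N,C$ be as in Lemma~\ref{lem:test}. Suppose that $n,k\ge1$ satisfy
\begin{equation}\label{eq:additive}
\frac1kH_\vp(N,\alpha^nN,\dotsc,\alpha^{(k-1)n}N)\ge H_\vp(N)-\frac\delta C.
\end{equation}
Then there are a decomposition $I=(I_0,\dotsc,I_{k-1})$ and real random variables $\tau_l$, where $\tau_l$ is a function of $I_l$ with $|\tau_l|\le1$ and $\bbE\tau_l=0$, such that
\[\sum_{l=0}^{k-1}\|(\alpha^{ln}(m)-\tau_l)\Xi\|^2+D(I)\le3k\delta.\]
\end{lem}
\begin{proof}
Choose $I$ within $k\delta/C$ of the supremum in \eqref{eq:CNT}. Then
\[\sum_{l=0}^{k-1}\bigl(H_\vp(N)-\chi(\alpha^{ln}N;I_l)\bigr)+D(I)\le\frac{2k\delta}C.\]
Apply Lemma~\ref{lem:test} to the decomposition obtained by composing the functionals of $I_l$ with $\alpha^{ln}$, and sum over $l$. Since $C\ge1$, we get
\[\sum_{l=0}^{k-1}\var(\alpha^{ln}(m);I_l)+D(I)\le3k\delta.\]
Let $\tau_l$ be the function $i\mapsto t_i$ in \eqref{eq:var} for the element $\alpha^{ln}(m)$ and the decomposition $I_l$. It has the required properties, and $\var(\alpha^{ln}(m);I_l)=\|(\alpha^{ln}(m)-\tau_l)\Xi\|^2$.
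\end{proof}

This lemma compares an operator only with its own translates. To pass to two different operators we use an identity of the kind familiar from the theory of commuting maps on rings, see \cite{B04}.

\begin{lem}\label{lem:commute}
Let $(M,\vp,\alpha)$ be a mixing $W^*$-system such that $\|[m,\alpha^n(m)]\Omega\|\to0$ for every $m\in\cR$. Then it is strongly asymptotically abelian.
\end{lem}
\begin{proof}
By polarization, $\bigl([m,\alpha^n(m')]+[m',\alpha^n(m)]\bigr)\Omega\to0$ for $m,m'\in\cR$. Hence
\begin{equation}\label{eq:self}
\|[x,\alpha^n(x)]\Omega\|\to0
\end{equation}
for all $x\in\cR+i\cR$. If a bounded sequence $x_j$ converges strongly to $x$, then \eqref{eq:right} and the density of $M'\Omega$ show that $[x_j,\alpha^n(x_j)]\Omega\to[x,\alpha^n(x)]\Omega$ uniformly in $n$. So \eqref{eq:self} holds for all $x\in M$ by Lemma~\ref{lem:dense}.

Let $\mathcal{B}\subset\ell^\infty(\mathbb{N},M)$ be the $C^*$-algebra generated by the constant sequences $(x)_n$ and the sequences $(\alpha^n(x))_n$, for $x\in M$. Let $\mathcal{N}$ consist of those $(z_n)\in\mathcal{B}$ for which $z_n\Omega\to0$. This is a closed left ideal, and by \eqref{eq:right} it is stable under right multiplication by the generators. Hence it is a two-sided ideal. The two families of generators give unital $*$-homomorphisms $\pi_1,\pi_2\colon M\to\mathcal{B}/\mathcal{N}$.

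Put $c(x,y)=[\pi_1(x),\pi_2(y)]$. By \eqref{eq:self}, $c(x,x)=0$, so $c$ is antisymmetric. The Leibniz rule gives
\[c(yx,y)=\pi_1(y)c(x,y),\qquad c(y,yx)=\pi_2(y)c(y,x)=-\pi_2(y)c(x,y).\]
Adding these equalities, we obtain
\begin{equation}\label{eq:identity}
\bigl(\pi_1(y)-\pi_2(y)\bigr)c(x,y)=0.
\end{equation}

Suppose that $y=\sum_js_je_j$, where the $s_j$ are distinct real numbers and the $e_j$ form a finite partition of unity into projections with $\vp(e_j)\le\eta$. The elements $\pi_1(y)$ and $\pi_2(y)$ commute and have finite spectrum. The spectral projection of their difference at $0$ is $p=\sum_j\pi_1(e_j)\pi_2(e_j)$. Therefore \eqref{eq:identity} gives $c(x,y)^*=c(x,y)^*p$. The sequence $p_n=\sum_je_j\alpha^n(e_j)$ represents $p$. From $p^*p=p$ and mixing we get
\[\lim_{n\to\infty}\|p_n\Omega\|^2=\lim_{n\to\infty}\vp(p_n)=\sum_j\vp(e_j)^2\le\eta.\]
Consequently,
\begin{equation}\label{eq:small}
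\limsup_{n\to\infty}\|[x^*,\alpha^n(y)]\Omega\|\le2\|x\|\,\|y\|\sqrt\eta\quad\text{for all }x\in M.
\end{equation}

A mixing system is ergodic. If $M$ has a minimal projection, then it is finite-dimensional by Lemma~\ref{lem:type}, and mixing forces $M=\bbC$. Otherwise every maximal abelian subalgebra is non-atomic. Then every self-adjoint element is a norm limit of elements $y$ as above with $\eta\to0$, and \eqref{eq:small} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
The implication (2)$\Rightarrow$(1) is trivial.

(1)$\Rightarrow$(3). Let $e\ne0,1$ be a projection, and let $N_e$ be the span of $e$ and $1-e$. The nonzero vector $(e-\vp(e))\Omega$ is not orthogonal to $M'\Omega$, so \eqref{eq:POVM} shows that
\begin{equation}\label{eq:positive}
H_\vp(N_e)>0.
\end{equation}
For any decomposition $I=(I_0,I_1)$, formula \eqref{eq:abelian} gives
\begin{align*}
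\chi(N_e;I_0)+\chi(N_e;I_1)-D(I)&=H(I)-H(I_0|Q)-H(I_1|Q)\\
&\le H(I)-H(I|Q)\le H_\vp(N_e).
\end{align*}
Thus $H_\vp(N_e,N_e)<2H_\vp(N_e)$, and (1) implies $\alpha(e)\ne e$. So the system is ergodic.

Fix $m\in\cR_0$ with $\|m\|\le1$, and fix $\delta>0$. By (1), condition \eqref{eq:additive} holds for $k=2$ and all large $n$. Apply Lemma~\ref{lem:classical}, and write $m_0=m$, $m_1=\alpha^n(m)$ and $\eta=\sqrt{6\delta}$. Then $\|(m_l-\tau_l)\Xi\|\le\eta$ and $D(I)\le\eta^2$. Since $\tau_1$ commutes with $m_0$,
\[\|(m_0m_1-\tau_0\tau_1)\Xi\|\le\|m_0(m_1-\tau_1)\Xi\|+\|\tau_1(m_0-\tau_0)\Xi\|\le2\eta.\]
The same holds for $m_1m_0$, so $\|[m,\alpha^n(m)]\Omega\|\le4\eta$. By Pinsker's inequality,
\[|\langle m\Omega,U^nm\Omega\rangle|\le2\eta+|\bbE\tau_0\tau_1|\le2\eta+\sqrt{2D(I)}\le4\eta.\]
As $\delta$ is arbitrary, both quantities tend to $0$ as $n\to\infty$. The second limit implies $U^nm\Omega\to0$ weakly, as one sees by testing against the vectors $U^jm\Omega$ and their orthogonal complement. By Lemma~\ref{lem:dense} the system is mixing. Lemma~\ref{lem:commute} now gives (3).

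(3)$\Rightarrow$(2). This is the direction studied in \cite{GN98}; we include a short proof. Take a decomposition $I$ given by \eqref{eq:POVM}, put $E_j^{(n)}=U^nE_jU^{-n}$, and define a decomposition indexed by pairs by
\[\vp^{(n)}_{ij}(x)=\langle\Omega,xE_i^{1/2}E_j^{(n)}E_i^{1/2}\Omega\rangle.\]
Its first marginal is $I$. Since $J$ commutes with $U$, property (3) also holds for $\Ad U$ on $M'=JMJ$. Hence
\[\bigl\|\vp^{(n)}_{ij}-\langle\Omega,\,\cdot\,E_iE_j^{(n)}\Omega\rangle\bigr\|\to0.\]
It follows that $\sum_i\vp^{(n)}_{ij}\circ\alpha^n\to\vp_j$ in norm and that $\vp^{(n)}_{ij}(1)\to p_ip_j$. Therefore $\liminf_nH_\vp(\gamma,\alpha^n\gamma)\ge2\chi(\gamma;I)$. Take the supremum over $I$ and use \eqref{eq:basic}.
\end{proof}

We turn to Theorem~\ref{thm:spectrum}. Let $(X,\mu,T)$ be as in Section 2.3, and put $\theta=\alpha\otimes T$. By a \emph{coupling} we mean a $\theta$-invariant state on $A\otimes C(X)$ with marginals $\vp$ and $\mu$. Stationary couplings with classical systems were introduced into noncommutative entropy theory in \cite{ST92}. The following Riesz product argument shows that fair coin tossing is enough to detect positive entropy.

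\begin{lem}\label{lem:coupling}
Let $(A,\vp,\alpha)$ be a $C^*$-system and let $\gamma\colon B\to A$ be a channel. Then $h_\vp(\alpha,\gamma)>0$ if and only if there are a coupling $\lambda$ and a self-adjoint $a\in\gamma(B)$ with $\lambda(a\otimes r_0)\ne0$.
\end{lem}
\begin{proof}
Given $\lambda$ and $a$, decompose $\vp$ into the functionals $\lambda(\,\cdot\otimes1_G)$, where $G$ runs over the cylinders determined by $r_0,\dotsc,r_{k-1}$. For this decomposition $D(I)=0$. By invariance, all the numbers $\chi(\alpha^l\gamma;I_l)$ equal one constant, which is independent of $k$ and is positive because $\lambda(a\otimes r_0)\ne0$. Hence $h_\vp(\alpha,\gamma)>0$.

Conversely, let $h=h_\vp(\alpha,\gamma)>0$. For each $k$ choose a decomposition $I=(I_1,\dotsc,I_k)$ with
\[\sum_{l=1}^k\chi(\alpha^l\gamma;I_l)-D(I)\ge\frac{kh}2.\]
Let $\psi_l$ be the random state given by the decomposition $(I_1,\dotsc,I_l)$, and let $\psi_0=\vp$. For each $x\in A$ the sequence $\psi_l(x)$ is a martingale. Put
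\[\Delta_l=\bbE\bigl(S(\psi_{l-1}\circ\alpha^l\gamma)-S(\psi_l\circ\alpha^l\gamma)\bigr).\]
The functionals $\vp_i\circ\alpha^l\gamma$ define a joint state of $B$ and the classical variables $I_1,\dotsc,I_l$. By strong subadditivity \cite{LR73}, the conditional entropy of $I_l$ given $B$ and $I_1,\dotsc,I_{l-1}$ is at most its conditional entropy given $B$. Written out, this reads
\[H(I_l|I_1,\dotsc,I_{l-1})-\Delta_l\le H(I_l)-\chi(\alpha^l\gamma;I_l).\]
Summing over $l$ gives $\sum_l\Delta_l\ge kh/2$.

Fix a basis $(b_j)$ of $B$ consisting of self-adjoint elements of norm at most $\frac12$. Since $S$ is uniformly continuous, there is a constant $C$ such that all states $\rho,\rho'$ on $B$ satisfy
\[|S(\rho)-S(\rho')|\le\frac h4+C\sum_j|\rho(b_j)-\rho'(b_j)|^2.\]
Hence there are $a=\gamma(b_j)$ and $c>0$ such that, for infinitely many $k$,
\[\sum_{l=1}^k\bbE d_l^2\ge ck,\qquad\text{where }d_l=(\psi_l-\psi_{l-1})(\alpha^l(a)).\]
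The $d_l$ are real martingale differences with $|d_l|\le1$. Put $d_l=0$ for $l\notin\{1,\dotsc,k\}$, let $\nu_I$ be the random product measure on $X$ under which $r_l$ has mean $d_l$, and set
\[\lambda_k=\bbE(\psi_k\otimes\nu_I).\]
The first marginal of $\lambda_k$ is $\vp$. The second is $\mu$, because $\bbE\prod_{l\in F}d_l=0$ for every finite nonempty $F$. Moreover, for $1\le l\le k$,
\[\lambda_k\bigl(\theta^l(a\otimes r_0)\bigr)=\bbE\bigl(\psi_k(\alpha^l(a))\,d_l\bigr)=\bbE d_l^2.\]
Any weak$^*$ cluster point of $\frac1k\sum_{l=1}^k\lambda_k\circ\theta^l$ along the chosen values of $k$ is therefore a coupling $\lambda$ with $\lambda(a\otimes r_0)\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Take $\lambda$ and $a$ from Lemma~\ref{lem:coupling}, with $\|a\|\le1$. Let $\cK$ be the GNS space of $\lambda$, let $\Xi$ be its cyclic vector, and let $W$ be the unitary implementing $\theta$. Both $\cH$ and $L^2(\mu)$ embed in $\cK$ as reducing subspaces, on which $W$ acts as $U$ and as $T$. If $Z$ is a bounded operator on $\cK$ commuting with $W$, let $V_Z\colon\cH\to L^2(\mu)$ be $Z$ followed by the orthogonal projection onto $L^2(\mu)$. Then $V_ZU=TV_Z$.

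Put $b=a\otimes r_0$. For $k\ge1$,
\[\langle b\Xi,W^kb\Xi\rangle=\langle r_0r_k,V_1\,a\alpha^k(a)\Omega\rangle.\]
If $E(U)$ were null, this would tend to $0$ by Lemma~\ref{lem:Walsh} with $w=1$. But by the mean ergodic theorem its Ces\`aro limit is the squared norm of the invariant part of $b\Xi$, which is at least $\lambda(b)^2>0$. This proves the first assertion.

Assume now that the system is strongly asymptotically abelian. Then $[\theta^k(x),y]\Xi\to0$ for elementary tensors $x,y$, and hence for all $x,y\in A\otimes C(X)$. Together with the mean ergodic theorem, this shows that the strong limit
\[\mathsf{B}(x)=\lim_{K\to\infty}\frac1K\sum_{k=1}^K\theta^k(x)\]
exists on $\cK$ and commutes with $A\otimes C(X)$. The operators $\mathsf{B}(x)$ therefore commute with each other, and they commute with $W$. Let $\mathcal{Z}$ be the commutative unital $C^*$-algebra they generate. Since $\Xi$ is cyclic for $A\otimes C(X)$, it is separating for $\mathcal{Z}$. In particular, ergodicity of $\mu$ gives $\mathsf{B}(1\otimes f)=\mu(f)1$ for $f\in C(X)$.

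Put $B_n=\mathsf{B}(a\otimes r_n)$. For a real finite sum $f=\sum_nc_nr_n$ we have $\pm a\otimes f\le1\otimes|f|$, and so
\[\Bigl\|\sum_nc_nB_n\Bigr\|\le\mu(|f|)\le\Bigl(\sum_nc_n^2\Bigr)^{1/2}.\]
It follows that
\begin{equation}\label{eq:l2}
\sum_{n\in\bbZ}\kappa(B_n)^2\le1\quad\text{for every character }\kappa\text{ of }\mathcal{Z}.
\end{equation}

Fix $q\ge2$, integers $s_1,\dotsc,s_q$, and $Z\in\mathcal{Z}$. For $w\in L^\infty(\bbT)$ put
\[Y(w)=\sum_{n\in\bbZ}\overline{\hat w(n)}\,B_{n+s_1}\dotsm B_{n+s_q}.\]
By \eqref{eq:l2} this series converges in the norm of $\mathcal{Z}$, and $\|Y(w)\|\le\|w\|_2$. We claim that
\begin{equation}\label{eq:limit}
\langle\Xi,ZY(w)\Xi\rangle=\lim_{K\to\infty}\frac1{K^q}\sum\bigl\langle w(T)(r_{k_1}\dotsm r_{k_q}),\,V_Z\,\alpha^{k_1-s_1}(a)\dotsm\alpha^{k_q-s_q}(a)\Omega\bigr\rangle,
\end{equation}
where the sum is over distinct $k_1,\dotsc,k_q\in\{1,\dotsc,K\}$. Each summand is bounded by $\|Z\|\,\|w\|_2$, so it suffices to take $w(z)=z^n$. The summand is then
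\[\Bigl\langle\Xi,Z\prod_{j=1}^q\theta^{k_j-s_j}(a\otimes r_{n+s_j})\,\Xi\Bigr\rangle.\]
Tuples with a repeated entry are negligible, so \eqref{eq:limit} follows from the strong convergence of the averages defining the $B_n$.

Now let $w$ be the indicator function of $\bbT\setminus E(U)$. As $q\ge2$, the proportion of tuples with diameter below any fixed bound tends to $0$. By Lemma~\ref{lem:Walsh}, the right side of \eqref{eq:limit} vanishes. Taking $Z=Y(w)^*$, we conclude that $Y(w)=0$.

Since $\langle\Xi,B_0\Xi\rangle=\lambda(a\otimes r_0)\ne0$, some character $\kappa$ has $\kappa(B_0)\ne0$. By \eqref{eq:l2} there is a nonzero $g\in L^2(\bbT)$ with $\hat g(n)=\kappa(B_n)$. The equality $\kappa(Y(w))=0$ says that
\[\bigl\langle w,(z^{-s_1}g)*\dotsb*(z^{-s_q}g)\bigr\rangle=0\quad\text{for all }s_1,\dotsc,s_q.\]
The functions $z^sg$ span a dense subspace of $L^2(G)$, where $G=\{g\ne0\}$. By multilinearity and continuity, $\langle w,1_G^{*q}\rangle=0$. The function $1_G*1_G$ is continuous, nonnegative and nonzero, so it is positive on an arc. Thus $1_G^{*q}$ is positive everywhere for large even $q$. This forces $w=0$ almost everywhere.
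\end{proof}

It remains to exclude singular spectrum.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:K} and \eqref{eq:basic}, condition (1) of Theorem~\ref{thm:abelian} holds. So the system is mixing and strongly asymptotically abelian. Since $M\ne\bbC$, it has a nontrivial projection, and \eqref{eq:positive}, \eqref{eq:K} and \eqref{eq:power} give $h_\vp(\alpha)>0$. By Theorem~\ref{thm:spectrum}, $E(U)$ has full measure. In view of Lemma~\ref{lem:dense}, it is enough to show that $m\Omega$ has absolutely continuous spectral measure whenever $m\in\cR_0$ and $\|m\|\le1$.

Let $\xi$ be the projection of $m\Omega$ onto the singular subspace of $U$. Fix $\delta>0$, and take $N$ and $C$ from Lemma~\ref{lem:test}. By \eqref{eq:K} and \eqref{eq:basic}, there is an $n$ such that \eqref{eq:additive} holds for every $k$. The spectral measure of $\xi$ for $U^n$ is also singular. Fix $\eps>0$, and choose $k$ and $L$ by Lemma~\ref{lem:singular} with $W=U^n$. Let $P_L$ be the orthogonal projection onto $L$. Since $L$ lies in the singular subspace,
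\begin{equation}\label{eq:lower}
\|P_LU^{ln}m\Omega\|=\|P_LU^{ln}\xi\|\ge\|\xi\|-\eps\quad\text{for }0\le l<k.
\end{equation}

Take $I$ and $\tau_l$ from Lemma~\ref{lem:classical}, and take $I_l'$ from Theorem~\ref{thm:Marton}. Let $\tau_l'$ be the same function of $I_l'$ as $\tau_l$ is of $I_l$. The $\tau_l'$ are independent, have mean zero and are bounded by $1$. They satisfy
\[\frac1k\sum_{l=0}^{k-1}\bbE|\tau_l-\tau_l'|^2\le4\sqrt{3\delta}.\]
Define a contraction $\Gamma$ from the $L^2$ space of the enlarged probability space to $\cH$ by projecting $\bbE(f|I)\Xi$ onto the copy of $\cH$ in $\cK_I$. Then $\|U^{ln}m\Omega-\Gamma\tau_l\|\le\|(\alpha^{ln}(m)-\tau_l)\Xi\|$, and hence
\begin{equation}\label{eq:close}
\Bigl(\frac1k\sum_{l=0}^{k-1}\|U^{ln}m\Omega-\Gamma\tau_l'\|^2\Bigr)^{1/2}\le(3\delta)^{1/2}+2(3\delta)^{1/4}.
\end{equation}
The $\tau_l'$ are orthogonal and have norm at most $1$. Bessel's inequality, applied to the images under $\Gamma^*$ of an orthonormal basis of $L$, gives
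\[\sum_{l=0}^{k-1}\|P_L\Gamma\tau_l'\|^2\le\dim L\le\eps k.\]
Combining this with \eqref{eq:lower} and \eqref{eq:close}, we obtain
\[\|\xi\|\le\eps+\eps^{1/2}+(3\delta)^{1/2}+2(3\delta)^{1/4}.\]
Since $\eps$ and $\delta$ are arbitrary, $\xi=0$.
\end{proof}

\section{Final remarks}
We close with a consequence, two examples and some questions.

\begin{rem}
If $M\ne\bbC$ is a factor carrying an entropic K-system, then it has type $\mathrm{II}_1$ or type $\mathrm{III}_\lambda$ with $0<\lambda\le1$. Indeed, $M$ has no minimal projection, so it has type $\mathrm{II}_1$ if $\vp$ is a trace. Suppose that $\vp$ is not a trace. For $x\ne0$ and a nonzero projection $e$ in the centralizer of $\vp$, mixing and strong asymptotic abelianness give
\[\|e\alpha^n(x)e\Omega\|^2\to\vp(e)\vp(x^*x)>0.\]
Since $\alpha$ commutes with the modular group, the Connes spectrum of that group equals its Arveson spectrum, which is nontrivial. The claim follows from \cite{C73}.
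\end{rem}

\begin{rem}
Without asymptotic abelianness, the set $E(U)$ in Theorem~\ref{thm:spectrum} can be arbitrarily small. Let $M=L^\infty(X,\mu)\rtimes\bbZ$ with its trace $\vp$, and let $u$ be the unitary implementing $T$. The formula $\lambda(x\otimes f)=\vp(xf)$ defines a coupling for $\Ad u$ with $\lambda(r_0\otimes r_0)=1$, so $\Ad u$ has positive entropy. Write $u=e^{ib}$ with $b\in M$ self-adjoint and $\|b\|\le\pi$, and put $\alpha=\Ad e^{ib/n}$. By \eqref{eq:power}, $h_\vp(\alpha)>0$. However, $U=e^{i(b-JbJ)/n}$ has its spectrum in the arc $\{e^{it}\colon|t|\le2\pi/n\}$.
\end{rem}

\begin{rem}
In Theorem~\ref{thm:main} it would not suffice to assume that $h_\vp(\alpha,\gamma)>0$ for every channel whose range is not scalar. Let $(Y,\nu)$ be the product of two copies of $(X,\mu)$, with coordinates $a_n$ and $b_n$, and let $\sigma_1,\sigma_3$ be the usual anticommuting Pauli matrices. Let $M\subset L^\infty(Y)\otimes M_2(\bbC)$ be generated by all $a_n\otimes\sigma_1$ and $b_n\otimes\sigma_3$. Let $\vp$ be the product trace, and let $\alpha$ be the shift in the first factor. This system is not strongly asymptotically abelian, since $a_0\otimes\sigma_1$ anticommutes with every $b_n\otimes\sigma_3$.

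The algebra $M$ is fixed pointwise if we change the signs of all $a_n$ and conjugate by $\sigma_3$, and also if we change the signs of all $b_n$ and conjugate by $\sigma_1$. So the only constant matrices in $M$ are scalars. Given a non-scalar self-adjoint $x\in M$ with $\|x\|\le\frac12$, we can therefore choose an orthonormal basis $\xi,\xi'$ of $\bbC^2$ for which $g(y)=\langle\xi,x(y)\xi\rangle$ is not constant. For the coordinate filtration $(\mathcal{F}_j)_{j\in\bbZ}$, some difference $d=\bbE(g|\mathcal{F}_j)-\bbE(g|\mathcal{F}_{j-1})$ is nonzero. Let $\mu_y$ be the product measure on $X$ under which the mean of $r_l$ is the $l$-th translate of $d$, evaluated at $y$. Then
\[\lambda(z\otimes f)=\frac12\int_Y\bigl(\langle\xi,z(y)\xi\rangle\,\mu_y(f)+\langle\xi',z(y)\xi'\rangle\,\mu(f)\bigr)\,d\nu(y)\]
is a coupling with $\lambda(x\otimes r_0)=\frac12\|d\|_2^2>0$. By Lemma~\ref{lem:coupling}, every channel whose range contains $x$ has positive entropy.
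\end{rem}

\begin{rem}
For measure-preserving actions of amenable groups, Rudolph and Weiss \cite{RW00} proved that completely positive entropy makes entropy almost additive along all sufficiently spread-out finite sets. The idea of deducing spectral information from such almost additivity is due to Dooley and Golodets \cite{DG02}. Condition \eqref{eq:K} concerns arithmetic progressions only, and our arguments do not show that an entropic K-system is mixing of all orders. We also do not know whether the tensor product of two entropic K-systems is again one, or whether ergodicity can replace asymptotic abelianness in Theorem~\ref{thm:spectrum}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BN91} F. Benatti and H. Narnhofer, \emph{Strong asymptotic abelianness for entropic K-systems}, Comm. Math. Phys. \textbf{136} (1991), 231--250.

\bibitem{BN97} F. Benatti and H. Narnhofer, \emph{Strong clustering in type III entropic K-systems}, Monatsh. Math. \textbf{124} (1997), 287--307.

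\bibitem{BC94} S. L. Braunstein and C. M. Caves, \emph{Statistical distance and the geometry of quantum states}, Phys. Rev. Lett. \textbf{72} (1994), 3439--3443.

\bibitem{B04} M. Bre\v{s}ar, \emph{Commuting maps: a survey}, Taiwanese J. Math. \textbf{8} (2004), 361--397.

\bibitem{C73} A. Connes, \emph{Une classification des facteurs de type III}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 133--252.

\bibitem{CNT87} A. Connes, H. Narnhofer and W. Thirring, \emph{Dynamical entropy of $C^*$ algebras and von Neumann algebras}, Comm. Math. Phys. \textbf{112} (1987), 691--719.

\bibitem{CS75} A. Connes and E. St{\o}rmer, \emph{Entropy for automorphisms of $\mathrm{II}_1$ von Neumann algebras}, Acta Math. \textbf{134} (1975), 289--306.

\bibitem{DG02} A. H. Dooley and V. Ya. Golodets, \emph{The spectrum of completely positive entropy actions of countable amenable groups}, J. Funct. Anal. \textbf{196} (2002), 1--18.

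\bibitem{GN98} V. Ya. Golodets and S. V. Neshveyev, \emph{Non-Bernoullian quantum K-systems}, Comm. Math. Phys. \textbf{195} (1998), 213--232.

\bibitem{LR73} E. H. Lieb and M. B. Ruskai, \emph{Proof of the strong subadditivity of quantum-mechanical entropy}, J. Math. Phys. \textbf{14} (1973), 1938--1941.

\bibitem{M86} K. Marton, \emph{A simple proof of the blowing-up lemma}, IEEE Trans. Inform. Theory \textbf{32} (1986), 445--446.

\bibitem{M96} K. Marton, \emph{Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration}, Ann. Probab. \textbf{24} (1996), 857--866.

\bibitem{NT89} H. Narnhofer and W. Thirring, \emph{Quantum K-systems}, Comm. Math. Phys. \textbf{125} (1989), 565--577.

\bibitem{NS06} S. Neshveyev and E. St{\o}rmer, \emph{Dynamical entropy in operator algebras}, Springer, Berlin, 2006.

\bibitem{R67} V. A. Rokhlin, \emph{Lectures on the entropy theory of measure-preserving transformations}, Russian Math. Surveys \textbf{22} (1967), no.~5, 1--52.

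\bibitem{RS61} V. A. Rokhlin and Ya. G. Sinai, \emph{Construction and properties of invariant measurable partitions}, Dokl. Akad. Nauk SSSR \textbf{141} (1961), 1038--1041.

\bibitem{RW00} D. J. Rudolph and B. Weiss, \emph{Entropy and mixing for amenable group actions}, Ann. of Math. (2) \textbf{151} (2000), 1119--1150.

\bibitem{ST92} J.-L. Sauvageot and J.-P. Thouvenot, \emph{Une nouvelle d\'efinition de l'entropie dynamique des syst\`emes non commutatifs}, Comm. Math. Phys. \textbf{145} (1992), 411--423.

\bibitem{T} M. Takesaki, \emph{Theory of operator algebras I, II}, Springer, Berlin, 2002, 2003.

\end{thebibliography}

\end{document}
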